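# Tate–Shafarevich groups in Galois extensions: a proof by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Avilés computed the orders of $H^0$ and $H^1$ of a Galois group acting on the Tate–Shafarevich group of an abelian variety, when the Mordell–Weil groups have vanishing Tate cohomology. We give a short proof of his theorem in which only degree zero is computed: the formula in degree one is that computation applied to a twist of a power of the variety. The same argument determines the Tate cohomology in every degree.

## 1. Introduction

Fix a finite Galois extension $K/F$ of number fields, with group $G$, and an abelian variety $A$ over $F$, with dual $A'$. For each prime $v$ of $F$ choose a prime $w$ of $K$ above it, and put $G_w=\mathrm{Gal}(K_w/F_v)$. Let $S$ consist of the finite primes of $F$ at which $K/F$ is ramified or $A$ has bad reduction. The Tate–Shafarevich group $Ш(A_{/K})$ is always assumed finite. Consider the conditions

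- **(A)** $\hat H^p(G,A(K))=\hat H^p(G,A'(K))=0$ for every integer $p$;
- **(B)** $A(F_v)$ and $A'(F_v)$ are connected for every real prime $v$ of $F$.

We reprove the main theorem of [2].

**Main Theorem** (González-Avilés). *Under (A) and (B),*

$$\#Ш(A_{/K})^G=\#Ш(A_{/F})\cdot\prod_{v\in S}\#H^1(G_w,A(K_w))$$

*and*

$$\#H^1(G,Ш(A_{/K}))=\prod_{v\in S}\#H^2(G_w,A(K_w)).$$

The proof in [2] compares the localization sequences over $F$ and $K$ by means of semi-local modules and two snake-lemma diagrams. For the second formula it also needs the vanishing of $H^2(F_v,A)$ at finite primes, the determination of $H^q(F,A)$ and $H^q(K,A)$ for $q\ge2$, and a spectral sequence argument giving $H^1(G,H^1(K,A))=0$.

None of these steps is needed here. We show directly that $Ш(A_{/F})$ is the group of norms in $Ш(A_{/K})$, and that $Ш(A_{/K})^G/Ш(A_{/F})$ is the sum of the groups $H^1(G_w,A(K_w))$. The first formula is thus a computation of $\hat H^0(G,Ш(A_{/K}))$. Dimension shifting, performed on the abelian variety itself, turns it into the second. The only deep global input is Cassels–Tate duality. Like [2], we use its description of the image of localization, though only over $F$; we also use its pairing.

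The closest later work is that of Yu [9], who compares $\#Ш(A_{/F})$ with the orders of the invariants and of the norms in $Ш(A_{/K})$, without (A) or (B). The degree-zero arguments of §3 are short forms, under (A), of ideas in [2] and [9]. In particular, the use of the pairing to study norms is Yu's. Twisting by a lattice goes back to Milne [4], and the lattice used below appears in [10] for biquadratic extensions. What appears to be new is the deduction of higher degrees from degree zero. It gives the following at no extra cost.

**Corollary.** *Under (A) alone, for every integer $p$,*

$$\hat H^p(G,Ш(A_{/K}))\simeq\bigoplus_{\text{all }v}\hat H^{p+1}(G_w,A(K_w)).$$

## 2. Local computations

Write $N=\sum_{\sigma\in G}\sigma$ and $N_w=\sum_{\sigma\in G_w}\sigma$. Inflation identifies

$$W_v:=H^1(G_w,A(K_w))$$

with the kernel of $\mathrm{res}_w:H^1(F_v,A)\to H^1(K_w,A)$. This kernel does not depend on $w$, because the completions of $K$ above $v$ are all $F_v$-isomorphic. A standard consequence of Lang's theorem ([5], Proposition I.3.8) is that

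$$W_v=0\quad\text{if $v$ is finite, unramified in $K$, and of good reduction for $A$.}\tag{1}$$

Let $(\ ,\ )_v:H^1(F_v,A)\times A'(F_v)\to\mathbb Q/\mathbb Z$ be Tate's local pairing ([5], §I.3). It is a cup product followed by the local invariant, so it satisfies the projection formula $(c,N_wQ)_v=(\mathrm{res}_w\,c,Q)_w$ for $Q\in A'(K_w)$.

**Lemma 2.1.** *For every $v$, the group $W_v$ is orthogonal to $NA'(K)$.*

*Proof.* Splitting $G$ into cosets $G_w\tau$ shows that $NA'(K)\subset N_wA'(K_w)$. Now apply the projection formula. □

The next lemma is our only use of (B).

**Lemma 2.2.** *Under (B), $H^1(G_w,A(K_w))=H^2(G_w,A(K_w))=0$ for archimedean $v$.*

*Proof.* We may assume that $F_v=\mathbb R$ and $K_w=\mathbb C$. The first group is dual to the group of components of $A'(F_v)$ ([5], Remark I.3.7), so it vanishes. By periodicity the second is $A(F_v)/N_wA(K_w)$, a quotient of $A(F_v)/2A(F_v)$. It vanishes because a connected abelian Lie group is divisible. □

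## 3. Global computations

Let $\lambda:H^1(F,A)\to\bigoplus_vH^1(F_v,A)$ be the localization map, where $v$ runs over all primes. Let $\mathrm{res}$ and $\mathrm{cor}$ denote restriction and corestriction for $K/F$.

We use Cassels–Tate duality in the following form ([5], Theorems I.6.13 and I.6.26 and Remark I.6.14). It holds for any abelian variety $A$ over any number field $F$ such that $Ш(A_{/F})$ is finite.

- **(CT1)** An element $(c_v)$ of $\bigoplus_v H^1(F_v,A)$ lies in the image of $\lambda$ if and only if $\sum_v(c_v,P)_v=0$ for all $P\in A'(F)$.
- **(CT2)** The Cassels–Tate pairing $\langle\ ,\ \rangle_F:Ш(A'_{/F})\times Ш(A_{/F})\to\mathbb Q/\mathbb Z$ is a perfect pairing of finite groups.

This pairing also satisfies a projection formula (see [9], and [6] for a general treatment):

$$\langle b,\mathrm{cor}\,a\rangle_F=\langle\mathrm{res}\,b,a\rangle_K\qquad\big(b\in Ш(A'_{/F}),\ a\in Ш(A_{/K})\big).\tag{2}$$

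It can be read off from the definition in [7], §3.1. Let $T$ be a torsor representing $b$. Lift the coboundary of $a$ in $H^2(K,\bar F(T)^\times/\bar F^\times)$ to $f\in H^2(K,\bar F(T)^\times)$. At each prime $u$ of $K$, the class $f$ comes from some $c_u\in\mathrm{Br}(K_u)$, and the right side of (2) is $\sum_u\mathrm{inv}_u\,c_u$. The classes $\mathrm{cor}\,f$ and $\sum_{u\mid v}\mathrm{cor}_{K_u/F_v}\,c_u$ compute the left side in the same way, and local corestriction preserves invariants.

**Proposition 3.1.** *Assume (A).*

(i) *There is an exact sequence*
$$0\to Ш(A_{/F})\xrightarrow{\ \mathrm{res}\ }Ш(A_{/K})^G\to\bigoplus_vW_v\to0.$$

(ii) *We have $\mathrm{res}\,Ш(A_{/F})=NШ(A_{/K})$. Consequently*
$$\hat H^0(G,Ш(A_{/K}))\simeq\bigoplus_vH^1(G_w,A(K_w)).$$

*Proof.* By (A), the outer terms of the inflation–restriction sequence

$$H^1(G,A(K))\to H^1(F,A)\xrightarrow{\ \mathrm{res}\ }H^1(K,A)^G\to H^2(G,A(K))$$

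vanish. So $\mathrm{res}$ is bijective, and the same holds for $A'$. In particular $Ш(A_{/F})$ is finite.

(i) Put $W=\bigoplus_vW_v$. For $\xi\in H^1(F,A)$, the class $\mathrm{res}\,\xi$ is everywhere locally trivial exactly when $\lambda(\xi)\in W$. Hence $\mathrm{res}$ identifies $\lambda^{-1}(W)$ with $Ш(A_{/K})^G$. The map $\lambda:\lambda^{-1}(W)\to W$ has kernel $Ш(A_{/F})$. It is onto by (CT1) and Lemma 2.1, since (A) gives $A'(F)=NA'(K)$.

(ii) By (CT2) over $F$ and $K$, together with (2), the map $\mathrm{cor}:Ш(A_{/K})\to Ш(A_{/F})$ is dual to the injection $\mathrm{res}:Ш(A'_{/F})\to Ш(A'_{/K})$. It is therefore onto. Since $\mathrm{res}\circ\mathrm{cor}=N$, we get $\mathrm{res}\,Ш(A_{/F})=NШ(A_{/K})$. The last assertion now follows from (i). □

## 4. The main result

Tensor products are over $\mathbb Z$ and carry the diagonal action. We first recall how to twist by a lattice ([4], §2; see also [3]).

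**Lemma 4.1.** *Let $M$ be a $G$-module that is free of finite rank $r$ over $\mathbb Z$, and let $M^\vee=\mathrm{Hom}(M,\mathbb Z)$. There is an abelian variety $B$ over $F$, isomorphic to $A^r$ over $K$, such that*

$$B(K)\simeq M\otimes A(K),\qquad B'(K)\simeq M^\vee\otimes A'(K),\qquad Ш(B_{/K})\simeq M\otimes Ш(A_{/K})$$

*as $G$-modules, and $B(K_w)\simeq M\otimes A(K_w)$ as $G_w$-modules.*

*Proof.* A basis of $M$ gives a homomorphism $\rho:G\to\mathrm{GL}_r(\mathbb Z)\to\mathrm{Aut}_F(A^r)$. Galois descent provides $B$ and a $K$-isomorphism $\psi:A^r\to B$ with ${}^\sigma\psi=\psi\circ\rho(\sigma)$. Thus

$$\sigma(\psi x)=\psi\big(\rho(\sigma)\,\sigma x\big)$$

for $x$ in $A(K)^r$ or $Ш(A_{/K})^r$, and for $x\in A(K_w)^r$ when $\sigma\in G_w$. This is the diagonal action. Dualizing transposes integer matrices, so $\phi=(\psi')^{-1}:(A')^r\to B'$ satisfies ${}^\sigma\phi=\phi\circ{}^t\rho(\sigma)^{-1}$. This gives the assertion about $B'$. □

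Let $J=\mathbb Z[G]/\mathbb ZN$. Its dual $J^\vee$ is the augmentation ideal $I$. Let $H$ be a subgroup of $G$ and $X$ an $H$-module. Tensor $X$ with the $\mathbb Z$-split sequences

$$0\to\mathbb Z\to\mathbb Z[G]\to J\to0,\qquad 0\to I\to\mathbb Z[G]\to\mathbb Z\to0.$$

Since $\mathbb Z[G]\otimes X$ is an induced $H$-module, we obtain the usual dimension shifts [1]:

$$\hat H^p(H,J\otimes X)\simeq\hat H^{p+1}(H,X),\qquad\hat H^p(H,I\otimes X)\simeq\hat H^{p-1}(H,X).\tag{3}$$

**Proof of the Main Theorem.** By (1) and Lemma 2.2, $W_v=0$ for $v\notin S$. Taking orders in Proposition 3.1(i) gives the first formula.

For the second, let $B$ be the variety of Lemma 4.1 for $M=J$. Then $Ш(B_{/K})$ is finite, and $B$ satisfies (A) by (3). Proposition 3.1, which does not require (B), therefore applies to $B$. Combining it with (3) for $H=G$ and $H=G_w$, we get

$$H^1(G,Ш(A_{/K}))\simeq\hat H^0(G,Ш(B_{/K}))\simeq\bigoplus_vH^1(G_w,B(K_w))\simeq\bigoplus_vH^2(G_w,A(K_w)).$$

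It remains to discard the summands with $v\notin S$. The archimedean ones vanish by Lemma 2.2 for $A$. If $v\notin S$ is finite, then $B$ becomes isomorphic to a power of $A$ over the unramified extension $K_w/F_v$. So $B$ has good reduction at $v$ by the Néron–Ogg–Shafarevich criterion ([8], Theorem 1), and the summand vanishes by (1) applied to $B$. □

**Proof of the Corollary.** In Lemma 4.1 take $M=J^{\otimes p}$ if $p\ge0$ and $M=I^{\otimes(-p)}$ if $p<0$. Again $Ш(B_{/K})$ is finite and $B$ satisfies (A) by (3). By (3) once more, Proposition 3.1(ii) for $B$ is the stated isomorphism. □

## References

1. M. F. Atiyah and C. T. C. Wall, *Cohomology of groups*, in: Algebraic Number Theory (Brighton, 1965), Thompson, Washington, D.C., 1967, 94–115.
2. C. D. González-Avilés, *On Tate-Shafarevich groups of abelian varieties*, Proc. Amer. Math. Soc. **128** (2000), 953–961; arXiv:math/9804163.
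3. B. Mazur, K. Rubin and A. Silverberg, *Twisting commutative algebraic groups*, J. Algebra **314** (2007), 419–438.
4. J. S. Milne, *On the arithmetic of abelian varieties*, Invent. Math. **17** (1972), 177–190.
5. J. S. Milne, *Arithmetic Duality Theorems*, Perspectives in Mathematics 1, Academic Press, 1986.
6. A. Morgan and A. Smith, *Field change for the Cassels-Tate pairing and applications to class groups*, arXiv:2206.13403.
7. B. Poonen and M. Stoll, *The Cassels-Tate pairing on polarized abelian varieties*, Ann. of Math. **150** (1999), 1109–1149.
8. J.-P. Serre and J. Tate, *Good reduction of abelian varieties*, Ann. of Math. **88** (1968), 492–517.
9. H. Yu, *On Tate-Shafarevich groups over Galois extensions*, Israel J. Math. **141** (2004), 211–220.
10. H. Yu, *On the Tate-Shafarevich groups over biquadratic extensions*, Honam Math. J. **37** (2015), 1–6.
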